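\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\G{{\mathcal G}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Ground states for NLS with harmonic potential: a short proof]{On ground
states for the Schr\"odinger equation with combined nonlinearities and harmonic
potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study standing waves of the Schr\"odinger equation with a harmonic
potential, a focusing power and a higher defocusing power. In dimension two,
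Carles and Il'yasov proved that ground states exist for all frequencies from
zero up to a critical value, that they are symmetric, and that they form an
orbitally stable set. We give a short proof of their theorem, critical frequency
included. The action is coercive on the whole energy space, and these ground
states are its nonzero global minimizers. The proof is valid in every dimension
for energy-subcritical powers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is about the nonlinear Schr\"odinger equation
\begin{equation}\label{Sch}
i\partial_t\psi+\Delta\psi=|x|^2\psi-\mu|\psi|^{p-2}\psi+|\psi|^{q-2}\psi,
\quad (t,x)\in\R\times\R^N,
\end{equation}
where $N\ge1$, $\mu>0$ and $2<p<q<2^*:=2N/(N-2)_+$. The model case is the
trapped cubic-quintic equation in the plane, $N=2$, $p=4$, $q=6$. We work in the
space of complex-valued functions
\[
\Sigma=\{u\in H^1(\R^N):\ |x|u\in L^2(\R^N)\},\qquad
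\|u\|_\Sigma^2=\int\left(|\nabla u|^2+|x|^2|u|^2\right).
\]
This norm controls the $L^2$-norm, by the uncertainty principle
\begin{equation}\label{eq:uncertainty}
\|u\|_{L^2}^2\le\frac2N\|\nabla u\|_{L^2}\|xu\|_{L^2}.
\end{equation}
The flow preserves the \emph{energy} and the \emph{mass},
\[
H_\mu(u)=\frac12\|u\|_\Sigma^2+\int F(|u|),\qquad Q(u)=\frac12\int|u|^2,
\qquad\text{where } F(s)=\frac{s^q}{q}-\mu\frac{s^p}{p}.
\]
A standing wave $e^{i\lambda t}u(x)$ solves \eqref{Sch} when
\begin{equation}\label{1S}
-\Delta u+|x|^2u+\lambda u-\mu|u|^{p-2}u+|u|^{q-2}u=0,
\end{equation}
that is, when $u$ is a critical point of the \emph{action}
$S_{\lambda,\mu}=H_\mu+\lambda Q\in C^1(\Sigma;\R)$.

\begin{definition}
A \emph{ground state} is a solution $u\in\Sigma\setminus\{0\}$ of \eqref{1S}
whose action is least among all such solutions. We write $\G_{\lambda,\mu}$ for
the set of ground states.
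\end{definition}

For $N=2$, Carles and Il'yasov \cite{CI} proved existence, symmetry and
stability of ground states by the nonlinear Rayleigh quotient method of
\cite{Ily17,Ily21}. They prescribe the value $S$ of the action and maximize the
frequency $(S-H_\mu)/Q$. A second quotient gives a threshold for $\mu$ at each
level $S$. They then study how both extremal values depend on $S$, and invert
these dependences to reach a given frequency. We know of no other proof of their
result.

For purely defocusing nonlinearities, it is known that ground states can be
found by minimizing the action with no constraint. This was done for confining
potentials by Liu, Yuan and Zhao \cite{LYZ} (see also
\cite[Proposition~2.1]{LWZ}). For an attractive delta potential it was used to
prove stability by Kaminaga and Ohta \cite{KO}, and by Angulo Pava, Hern\'andez
Melo and Plaza \cite{AHP}. In those settings the minimum is negative because the
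quadratic part of the action has a negative direction. Here the quadratic part
is positive definite for $\lambda\ge0$, and at the critical frequency the zero
function is itself a global minimizer. We show that unconstrained minimization
nevertheless gives the whole of the main theorem of \cite{CI}.

\smallbreak

Two extremal values enter the statement:
\begin{equation}\label{eq:extremal}
\hat\mu^0=\inf_{u\in\Sigma\setminus\{0\}}
\frac{\frac12\|u\|_\Sigma^2+\frac1q\int|u|^q}{\frac1p\int|u|^p},
\qquad
\hat\lambda_\mu^*=\sup_{u\in\Sigma\setminus\{0\}}\frac{-H_\mu(u)}{Q(u)}.
\end{equation}
The first is the threshold defined in \cite[Section~2]{CI}. Its expression as a
product, used in the introduction of \cite{CI}, is derived in
Appendix~\ref{sec:threshold}, where we also correct a constant. The case $N=2$
of the following statement is \cite[Theorem~1.3]{CI}.

\begin{theorem}\label{theo:main}
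Let $N\ge1$, $2<p<q<2^*$ and $\mu>\hat\mu^0$. Then
$0<\hat\lambda_\mu^*<\infty$, and the following holds for every
$\lambda\in[0,\hat\lambda_\mu^*]$.
\par $(1^o)$ The set $\G_{\lambda,\mu}$ is not empty.
\par $(2^o)$ The action of the ground states is negative if
$\lambda<\hat\lambda_\mu^*$, and zero if $\lambda=\hat\lambda_\mu^*$.
\par $(3^o)$ Every ground state has the form $e^{i\theta}v$, where
$\theta\in\R$ is a constant and $v$ is positive, radially symmetric and
non-increasing in $|x|$.
\par $(4^o)$ The set $\G_{\lambda,\mu}$ is orbitally stable. That is, given
$\varepsilon>0$, there is $\delta>0$ such that every solution of \eqref{Sch}
with $\psi(0)\in\Sigma$ satisfies
\[
\dist(\psi(0),\G_{\lambda,\mu})<\delta\quad\Longrightarrow\quad
\sup_{t\in\R}\dist(\psi(t),\G_{\lambda,\mu})<\varepsilon,
\]
distances being measured in $\Sigma$.
\end{theorem}

The proof rests on the two lower bounds for the energy in
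Lemma~\ref{lem:bounds}. The first makes minimizing sequences of the action
compact. The second provides a sphere around the origin on which the action is
bounded below by a positive constant. At the critical frequency, this barrier
keeps both the minimizer and the nearby trajectories away from zero. Stability
then follows from the compactness argument of Cazenave and Lions \cite{CaLi82},
with no mass constraint. Symmetry follows from one reflection, by the classical
device of polarization \cite{BS,Weth}. We use no result of \cite{CI}, and need
neither the Pohozaev identity, nor Lagrange multipliers, nor Schwarz
symmetrization.

\subsection*{Notations and standard facts}
Integrals are over $\R^N$ unless stated otherwise, and
$m_\lambda:=\inf_\Sigma S_{\lambda,\mu}$. Besides interior regularity for the
Laplacian \cite{GT}, we use three textbook facts.
\begin{itemize}
\item[(a)] The embedding $\Sigma\hookrightarrow L^r$ is compact for
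$2\le r<2^*$. (Combine Rellich's theorem, the bound
$\int_{|x|>R}|u|^2\le R^{-2}\|u\|_\Sigma^2$, and interpolation.)
\item[(b)] Each initial datum in $\Sigma$ generates a unique maximal solution of
\eqref{Sch}, continuous in time with values in $\Sigma$. It conserves $H_\mu$
and $Q$, and it is global if it stays bounded in $\Sigma$
\cite[Theorem~9.2.6]{Caz}.
\item[(c)] If $0\le v\in C^2(\R^N)$ and $\Delta v\le c(x)v$, with $c\ge0$
continuous, then $v>0$ everywhere or $v\equiv0$ \cite[Theorem~3.5]{GT}.
\end{itemize}

\section{Existence of a ground state}\label{sec:existence}

\emph{From now on, $\mu>\hat\mu^0$ and $\lambda\ge0$.} In particular
$S_{\lambda,\mu}\ge H_\mu$.

\begin{lemma}\label{lem:bounds}
We have $0<\hat\lambda_\mu^*<\infty$, and there are $C,\rho>0$ such that
\begin{align}
H_\mu(u)&\ge\tfrac14\|u\|_\Sigma^2-C&&\text{for all }u\in\Sigma,
\label{eq:coercive}\\
H_\mu(u)&\ge\tfrac14\|u\|_\Sigma^2&&\text{if }\|u\|_\Sigma\le\rho.
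\label{eq:barrier}
\end{align}
\end{lemma}

\begin{proof}
Since $2<p<q$, there is $K>0$ such that $F(s)\ge-K\min(s^2,1)$ for all $s\ge0$.
Hence $\frac14|x|^2|u|^2+F(|u|)$ is nonnegative for $|x|^2\ge4K$, and is at
least $-K$ on the remaining ball. Integration gives \eqref{eq:coercive}. By (a),
$H_\mu(u)\ge\frac12\|u\|_\Sigma^2-c\|u\|_\Sigma^p$ for some $c>0$, which gives
\eqref{eq:barrier}. Finally, $H_\mu\ge-2KQ$ gives $\hat\lambda_\mu^*\le2K$. The
assumption $\mu>\hat\mu^0$ says exactly that $H_\mu$ takes a negative value, so
$\hat\lambda_\mu^*>0$.
\end{proof}

\begin{lemma}\label{lem:compact}
The infimum $m_\lambda$ is finite. If $S_{\lambda,\mu}(u_n)\to m_\lambda$, then
a subsequence of $(u_n)_n$ converges strongly in $\Sigma$ to a global minimizer
of $S_{\lambda,\mu}$.
\end{lemma}

\begin{proof}
By \eqref{eq:coercive}, $m_\lambda\ge-C$ and $(u_n)_n$ is bounded. By (a), a
subsequence converges to some $u$, weakly in $\Sigma$ and strongly in
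$L^2\cap L^p\cap L^q$. Along it,
\[
\frac12\|u_n\|_\Sigma^2\longrightarrow m_\lambda-\lambda Q(u)-\int F(|u|)
\le\frac12\|u\|_\Sigma^2,
\]
because $m_\lambda\le S_{\lambda,\mu}(u)$. The weak convergence is therefore
strong, and $S_{\lambda,\mu}(u)=m_\lambda$.
\end{proof}

\begin{proposition}\label{prop:existence}
Let $\lambda\in[0,\hat\lambda_\mu^*]$. Then $m_\lambda<0$ if
$\lambda<\hat\lambda_\mu^*$, and $m_\lambda=0$ if $\lambda=\hat\lambda_\mu^*$.
The set $\G_{\lambda,\mu}$ is nonempty and compact, and consists of the nonzero
global minimizers of $S_{\lambda,\mu}$. All its elements satisfy
$\|u\|_\Sigma>\rho$.
\end{proposition}

\begin{proof}
For $u\ne0$, put $\Lambda(u)=-H_\mu(u)/Q(u)$, so that
\[
S_{\lambda,\mu}(u)=(\lambda-\Lambda(u))\,Q(u),\qquad
\sup\Lambda=\hat\lambda_\mu^*.
\]
As $S_{\lambda,\mu}(0)=0$, this gives the claims on $m_\lambda$.

We next find a nonzero minimizer. For $\lambda<\hat\lambda_\mu^*$,
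Lemma~\ref{lem:compact} provides one, since $m_\lambda<0$. For
$\lambda=\hat\lambda_\mu^*$, choose $u_n\neq0$ with $0<\Lambda(u_n)\to\lambda$.
Then $H_\mu(u_n)<0$, so $\rho<\|u_n\|_\Sigma<2\sqrt C$ by
Lemma~\ref{lem:bounds}. Thus $Q(u_n)$ is bounded, and
$S_{\lambda,\mu}(u_n)\to0=m_\lambda$. Lemma~\ref{lem:compact} now yields a
minimizer of norm at least $\rho$.

Every global minimizer solves \eqref{1S}. The least action of a nonzero solution
is therefore $m_\lambda$, and $\G_{\lambda,\mu}$ is the set of nonzero global
minimizers. These satisfy $H_\mu(u)\le m_\lambda\le0$, hence
$\|u\|_\Sigma>\rho$ by \eqref{eq:barrier}. Compactness follows from this bound
and Lemma~\ref{lem:compact}.
\end{proof}

\section{Positivity and symmetry of minimizers}\label{sec:symmetry}

\begin{lemma}\label{lem:symmetry}
Let $u\ne0$ be a global minimizer of $S_{\lambda,\mu}$, and let $v=|u|$. Then
$v$ is positive, radially symmetric and non-increasing in $|x|$, and
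$u=e^{i\theta}v$ for a constant $\theta\in\R$.
\end{lemma}

\begin{proof}
\emph{Positivity.} Since $|\nabla v|\le|\nabla u|$ a.e., $v$ is also a
minimizer, and $\|\nabla v\|_{L^2}=\|\nabla u\|_{L^2}$. The function $F$ is
strictly increasing beyond $s_0=\mu^{1/(q-p)}$. Thus $v\le s_0$ a.e., for
otherwise $\min(v,s_0)$ would have smaller action. So $u$ and $v$ are bounded
solutions of \eqref{1S}, and they are of class $C^2$ by the interior $W^{2,r}$
and Schauder estimates. As $\Delta v\le(|x|^2+\lambda+v^{q-2})v$, fact (c) gives
$v>0$.

\emph{Constant phase.} The function $\omega=u/v$ is $C^1$ and has modulus one,
so $|\nabla u|^2=|\nabla v|^2+v^2|\nabla\omega|^2$. Integration shows that
$\nabla\omega=0$.

\emph{Symmetry.} Fix $y,z\in\R^N$ with $|y|<|z|$. Let $\Pi$ be the half-space
$\{x:|x-y|<|x-z|\}$, and let $x\mapsto x'$ be the reflection across
$\partial\Pi$. Then $y\in\Pi$ and $y'=z$. Moreover $0\in\Pi$, so $|x|<|x'|$ for
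all $x\in\Pi$. Define a locally Lipschitz function $w$ by
\[
w(x)=\max(v(x),v(x')),\qquad w(x')=\min(v(x),v(x')),\qquad x\in\overline\Pi.
\]
Passing from $v$ to $w$ exchanges the values at $x\in\Pi$ and at $x'$ when
$v(x')>v(x)$, and keeps them otherwise. Almost everywhere, it does the same to
the moduli of the gradients. All terms of the action are thus unchanged, except
the one containing $|x|^2$. We obtain $w\in\Sigma$ and
\[
S_{\lambda,\mu}(v)-S_{\lambda,\mu}(w)
=\frac12\int_\Pi\left(|x'|^2-|x|^2\right)\left(v(x')^2-v(x)^2\right)_+dx.
\]
The integrand is continuous and nonnegative, and $v$ is a minimizer, so the
integrand vanishes on $\Pi$. At $x=y$ this gives $v(z)\le v(y)$. By continuity,
the same inequality holds whenever $|y|\le|z|$. Hence $v$ is radial and
non-increasing.
\end{proof}

\section{Lyapunov stability and proof of Theorem~\ref{theo:main}}
\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
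The bounds on $\hat\lambda_\mu^*$ are in Lemma~\ref{lem:bounds}.
Proposition~\ref{prop:existence} gives $(1^o)$ and $(2^o)$, and together with
Lemma~\ref{lem:symmetry} it gives $(3^o)$.

We turn to $(4^o)$. All solutions are global, by (b) and \eqref{eq:coercive}. If
stability fails, there are $\varepsilon>0$, solutions $\psi_n$ and times
$t_n\in\R$ with
\begin{equation}\label{eq:unstable}
\dist(\psi_n(0),\G_{\lambda,\mu})\to0,\qquad
\dist(\psi_n(t_n),\G_{\lambda,\mu})\ge\varepsilon.
\end{equation}
Since $\G_{\lambda,\mu}$ is compact, we may assume that
$\psi_n(0)\to\phi\in\G_{\lambda,\mu}$. The action is conserved, so for all $t$,
\[
S_{\lambda,\mu}(\psi_n(t))=S_{\lambda,\mu}(\psi_n(0))\longrightarrow
S_{\lambda,\mu}(\phi)=m_\lambda\le0.
\]
For large $n$, the trajectory $\psi_n$ therefore has action below $\rho^2/4$. By
\eqref{eq:barrier}, it never meets the sphere $\|u\|_\Sigma=\rho$. It starts
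outside this sphere because $\|\phi\|_\Sigma>\rho$, and it is continuous, so
$\|\psi_n(t_n)\|_\Sigma>\rho$. By Lemma~\ref{lem:compact}, a subsequence of
$(\psi_n(t_n))_n$ converges in $\Sigma$ to a nonzero global minimizer, that is,
to an element of $\G_{\lambda,\mu}$. This contradicts \eqref{eq:unstable}.
\end{proof}

\begin{remark}
Let $\lambda\in[0,\hat\lambda_\mu^*]$ and $S=m_\lambda$. For $u\ne0$,
\[
\frac{S-H_\mu(u)}{Q(u)}
=\lambda-\frac{S_{\lambda,\mu}(u)-m_\lambda}{Q(u)}\le\lambda,
\]
with equality exactly on $\G_{\lambda,\mu}$. The ground states above are thus
the fundamental frequency solutions of action $S$ in the sense of \cite{CI}.
Also, $\sup_{u\ne0}(S-H_\mu(u))/Q(u)$ increases to $\hat\lambda_\mu^*$ as
$S\uparrow0$, since suprema commute. So \eqref{eq:extremal} defines the same
critical frequency as \cite{CI}. Solutions with prescribed positive action,
which are also discussed in \cite{CI}, play no role in Theorem~\ref{theo:main}
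and are not considered here.
\end{remark}

\appendix

\section{Explicit form of the threshold}\label{sec:threshold}

Set $a=\frac{q-p}{q-2}\in(0,1)$, so that $p=2a+q(1-a)$, and write
$T=\int|\nabla u|^2$, $L=\int|x|^2|u|^2$, $A=\int|u|^p$, $B=\int|u|^q$. For
$t,\sigma>0$, the quotient defining $\hat\mu^0$ takes at $tu(\cdot/\sigma)$ the
value
\[
\frac pA\left(t^{2-p}\,\frac{\sigma^{-2}T+\sigma^2L}{2}+t^{q-p}\,\frac Bq\right).
\]
Minimizing in $\sigma$ replaces $\frac12(\sigma^{-2}T+\sigma^2L)$ by
$\sqrt{TL}$. Minimizing then in $t$, by the arithmetic-geometric mean inequality
with weights $a$ and $1-a$, we find
\begin{equation}\label{eq:product}
\hat\mu^0=\frac{p}{a^a\,(q(1-a))^{1-a}}\,
\inf_{u\in\Sigma\setminus\{0\}}\frac{(TL)^{a/2}B^{1-a}}{A}.
\end{equation}
H\"older's inequality and \eqref{eq:uncertainty} give
$A\le(2/N)^a(TL)^{a/2}B^{1-a}$, so $\hat\mu^0>0$.

Formula \eqref{eq:product} is the one in the introduction of \cite{CI}, with
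prefactor $2^aC_{p,q}$ in the notation of \cite[Section~2]{CI}. The constant
$C_{p,q}$ is computed there for the quotient with $(T+L)^a$ in place of
$(TL)^{a/2}$, and the factor $2^a$ comes from passing from one to the other.
This factor cannot be omitted. Indeed, if $\mu\le\hat\mu^0$, then $H_\mu\ge0$ on
$\Sigma$, so no function has negative action at $\lambda=0$, and $(2^o)$ cannot
hold with any positive critical frequency. The range of $\mu$ in
Theorem~\ref{theo:main} is therefore the largest possible.

\end{document}
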